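\documentclass[aps,prl,twocolumn,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\UU}{\mathbf{U}}

\begin{document}

\title{Laminar flow past a soft obstacle at arbitrarily large superfluid Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that a superfluid Reynolds number $\re_s=(u-u_c)D/\kappa$ fixes the onset of turbulence behind an obstacle of any large diameter $D$. We prove that, for soft-walled obstacles and with $u_c$ the Landau velocity of the flow, this universality fails as $D$ grows. In the two-dimensional Gross-Pitaevskii equation, a condensate prepared close enough to its ground state and stirred smoothly stays free of vortices, with negligible drag and lift, for longer than any given power of $D/\xi$, where $\xi$ is the healing length. This holds up to $\re_s\sim(D/\xi)^{1-\gamma}$ for every $\gamma>0$, which is the best possible exponent for subsonic flow. The flow has excitations of negative energy, but they cannot grow appreciably, because the total wave action is an adiabatic invariant to all orders in the Mach number.
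\end{abstract}
\maketitle

In a viscous fluid, the wake of a body of diameter $D$ moving at speed $u$ is organized by one number, $uD$ divided by the kinematic viscosity. A superfluid has no viscosity. However, its quantum of circulation has the same units~\cite{Onsager}, and quantized vortices produce drag above a critical speed $u_c$~\cite{Frisch}. Reeves, Billam, Anderson and Bradley~\cite{Reeves} combined these facts in
\begin{equation}
\re_s=\frac{(u-u_c)D}{\kappa},\qquad \kappa=\frac{\hbar}{m}.
\label{Res}
\end{equation}
They simulated soft-walled cylinders up to 24 healing lengths across. The dimensionless shedding frequencies collapsed when plotted against $\re_s$, and the wake became irregular at $\re_s\approx0.7$ for all but the smallest obstacle.

Later simulations have extended this similarity to the drag coefficient~\cite{Christenhusz} and to penetrable obstacles~\cite{KwonShin}, again at sizes of a few tens of healing lengths. The speed $u_c$ is often found by minimizing the energy, and at these sizes it agrees with the real-time onset of shedding~\cite{Kwak}. For a wide soft wall the energetic threshold is the Landau velocity of surface waves, computed by Anglin~\cite{Anglin}. Work on rotating traps shows that an energetic instability need not produce vortices when there is no dissipation~\cite{Madison,Sinha,Kasamatsu}. For obstacles, Geracitano, Viola and Citro~\cite{Geracitano} recently found steady drag-free wakes up to about $10\%$ above the shedding threshold. These contain a vortex pair and survive only under feedback. The rigorous adiabatic theorems of Refs.~\cite{Gang,Bachmann} follow an energy minimum at fixed healing length. To our knowledge, no result controls the motion past a wide soft obstacle above the Landau threshold for long times.

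In this Letter we obtain such control from the Gross-Pitaevskii equation (GPE). We prove that the flow past a wide soft obstacle stays laminar, without feedback, at speeds that exceed the Landau velocity by a diverging factor. Consequently no value of $\re_s$, however large, forces a transition for all widths. The stability of the laminar flow rests on the smallness of the Mach number, a parameter on which Eq.~(\ref{Res}) places no condition.

We consider a cylindrical obstacle in a periodic box. Lengths are measured in units of $a=D/2$, speeds in units of the sound speed $c$, and energies in units of the chemical potential $\mu$. With $\xi=\hbar/mc$, put
\begin{equation}
\eps=\frac{\xi}{a},\qquad M=\frac{u}{c},\qquad \re_s=\frac{2(M-M_c)}{\eps},
\label{params}
\end{equation}
where $M_c=u_c/c$. In coordinates attached to the obstacle the GPE reads
\begin{equation}
i\eps\partial_t\psi=\Big[-\frac{\eps^2}{2}\nabla^2+i\eps M\UU\cdot\nabla+V-1+|\psi|^2\Big]\psi .
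\label{GPE}
\end{equation}
Here $\UU$ is a smooth function of $\tau=Mt$ that vanishes for $\tau\le0$ and equals $\mathbf e_x$ for $\tau\geq1$. The obstacle thus reaches its final speed in a time $a/u$. The potential $V$ is smooth, exceeds one for $r<1$, and is below one outside the circle $r=1$. Near that circle it depends only on $r$, with $V'(1)<0$. The Gaussian $V=e^{1-r^2}$ of Ref.~\cite{Reeves}, cut off near the sides of the box, is an example. The box, $V$ and $\UU$ are fixed as $\eps\to0$. We write $\psi_g$ for the positive ground state at rest.

Our method starts from a laminar flow $\psi_0=Ae^{i\Theta/\eps}$ with $\Theta=M\phi-\int_0^t\nu\,dt'$. The amplitude $A$, the single-valued potential $\phi$ and the chemical potential shift $\nu$ depend on time through $\tau$. The velocity relative to the obstacle is $M\vv$, where $\vv=\nabla\phi-\UU$. Define
\begin{align}
T&=\vv\cdot\nabla+\tfrac12\nabla\cdot\vv,\qquad L=-\tfrac12\eps^2\nabla^2+W,\nonumber\\
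W&=V-1-\nu+M^2B+A^2,\label{defs}\\
B&=\partial_\tau\phi+\tfrac12|\nabla\phi|^2-\UU\cdot\nabla\phi.\nonumber
\end{align}
Then $\psi_0$ solves the GPE if $(\partial_\tau+T)A=0$ and $LA=0$. We solve these equations up to an error smaller than any prescribed power of $\eps$, including in the Painlev\'e layer at the edge of the hole~\cite{Dalfovo,Gallo}. Writing $\psi=e^{i\Theta/\eps}(A+w)$ with $w=w_1+iw_2$, the linearized equations are
\begin{equation}
\begin{aligned}
\eps(\partial_t+MT)w_1&=Lw_2,\\
\eps(\partial_t+MT)w_2&=-(L+2A^2)w_1 .
\end{aligned}
\label{lin}
\end{equation}

The Doppler term $MT$ is what makes excitation energies negative. It describes transport along the flow, so it disappears in coordinates that move with the fluid. There, after the global phase is split off, Eq.~(\ref{lin}) becomes $\dot z=JH(t)z$, with $J(z_1,z_2)=(z_2,-z_1)$ and with $H$ \emph{positive}. The price is that $H$ depends on time even for a steady flow, because the fluid is strained. We show that, up to logarithms of $\eps$, every frequency of $H$ is at least $c/a$, while $H$ changes at a relative rate of at most $u/a$. The ratio of these rates is $M$, whatever the value of $\re_s$.

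This suggests using wave action~\cite{Bretherton}, the sum over modes of energy divided by frequency, in place of energy. It can be written without reference to modes as
\begin{equation}
I=\frac1{2\pi}\int_{-\infty}^{\infty}\langle Jz,(H+\lambda J)^{-1}Jz\rangle\,d\lambda .
\label{action}
\end{equation}
Adiabatic invariance for finitely many oscillators is classical~\cite{Leung}. Here the number of relevant modes diverges and their frequencies may cross. We therefore adapt the resolvent construction of superadiabatic projections~\cite{Sjostrand,Nenciu,Panati} so that it needs only bounds relative to $H$. For every $N$, a slightly corrected $I$ then changes at a relative rate of order $M^{N+1}$, up to logarithms. Since $I$ is positive, it controls the perturbation. The Supplemental Material below contains the full proofs.

Our main result is the following.

\emph{Theorem.} Fix $\gamma>0$ and $K\ge1$. There are $n$ and $\eps_0>0$ with the following property. Let $\eps<\eps_0$ and $0<M\le\eps^\gamma$, and let $\psi$ solve Eq.~(\ref{GPE}) with $\|\psi(0)-\psi_g\|_{H^2}\le\eps^n$. Then for $0\le t\le\eps^{-K}$:

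(i) $\|\psi-\psi_0\|_{H^2}\le\eps^K$, where $\psi_0$ is a laminar flow that is steady, up to a global phase, for $t\ge1/M$;

(ii) $\psi$ has no zero outside a closed curve $r=1+o(1)$, and no circulation around that curve;

(iii) for $t\ge1/M$, the force $\mathbf F=\int|\psi|^2\nabla V\,d^2x$ on the obstacle obeys $|\mathbf F|\le C\eps^K$.

To express this in terms of $\re_s$, we take $u_c$ to be the Landau velocity of the laminar flow, at which it ceases to be a local minimum of the energy in the obstacle frame. Anglin's local theory~\cite{Anglin} predicts $M_c\propto\eps^{1/3}$. We need only the upper bound.

\emph{Proposition.} Let $\gamma<1/3$. There is a constant $C_L$ such that, for small $\eps$ and $C_L\eps^{1/3}\le M\le\eps^\gamma$, the steady flow $\psi_0$ has perturbations of negative energy. Thus $M_c\le C_L\eps^{1/3}$.

By Eq.~(\ref{params}), the Theorem therefore covers the whole range
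\begin{equation}
0\le\re_s\le 2\eps^{\gamma-1}\big(1-C_L\eps^{1/3-\gamma}\big)\sim(D/\xi)^{1-\gamma}
\label{range}
\end{equation}
for any $0<\gamma<1/3$. Every subsonic flow has $\re_s<D/\xi$, so the exponent cannot be raised above one. In particular, a sufficiently wide obstacle sheds no vortices at $\re_s=0.7$, or at any other fixed value, for any prescribed power of $D/\xi$ passage times $D/u$. The lift, whose oscillation defines the Strouhal number, is below $C\eps^K$. The drag coefficient $|F_x|/M^2$ tends to zero along $M=\eps^\gamma$, although $\re_s\to\infty$. This contrasts with the limit of about $2.4$ extrapolated for Gaussian obstacles in Ref.~\cite{Christenhusz}.

One might instead define $u_c$ as the speed at which shedding begins in real time. The Theorem then says that, for smooth starts, weak noise and polynomial observation times, this speed exceeds $c\,\eps^\gamma$ for every $\gamma>0$ once $\eps$ is small. Its ratio to the Landau velocity diverges, so the agreement of the two thresholds at moderate sizes~\cite{Kwak} cannot persist.

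These statements are asymptotic, and we have not estimated $n$ or $\eps_0$. They do not contradict the simulations, in which $M$ is not small. They concern the conservative equation, without the absorbing fringe of Ref.~\cite{Reeves}, and they require a soft wall, a smooth start and weak noise. We do not determine the speed at which laminar flow finally ends. Nor do we exclude that a wake triggered by a sudden start or by strong noise obeys a similarity law. What is excluded is that $\re_s$ alone decides whether there is a wake.

A numerical test would compare the imaginary-time threshold with the real-time one as $D/\xi$ increases, using a ramp of duration $a/u$. In experiments, a thermal cloud can relax the negative-energy modes~\cite{Anglin,Kasamatsu}. We therefore expect the onset behind wide beams to depend on temperature and on the stirring protocol.

In conclusion, we have shown that superflow past a wide soft obstacle is protected by an adiabatic invariant far beyond the point where it loses energetic stability. Laminar flow persists up to $\re_s\sim(D/\xi)^{1-\gamma}$ for any $\gamma>0$, so there is no width-independent transition at a fixed superfluid Reynolds number measured from the Landau velocity. It remains open whether a similar protection operates at a fixed small Mach number.

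\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

Throughout, $\eps$ is small and $\ell=\ln(1/\eps)$. We write $X\lesssim Y$ for $X\le C\ell^{C}Y$, and $c_0$ for a positive constant. Constants may depend on the number of derivatives or iterations taken, but not on $\eps$, $M$ or $\tau$. Unmarked norms and brackets are those of real $L^2$ on the box.

\section*{I. The edge layer}

Choose $r_0<1<r_1$ so that $V$ is radial with $V'<0$ near the annulus $r_0\le r\le r_1$. Let $\chi(r)$ be a fixed cutoff, supported inside this annulus and equal to one near $r=1$. Put
\[
p=1-V,\qquad \delta=[\eps^2V'(1)^2/2]^{1/3},\qquad \pp=(p^2+\delta^2)^{1/2},\qquad \Omega=\{p>-4\delta\ell\}.
\]
The set $\Omega$ is the exterior of a circle $r=r_\Omega$, with $0<1-r_\Omega\lesssim\delta$.

We say $f\in\cS^j$ if $f$ and all its repeated derivatives of the following kinds are $\lesssim\pp^j$: $\partial_\tau$ everywhere, $\partial_\theta$ and $\pp\partial_r$ in the annulus, and Cartesian derivatives at a fixed distance from $r=1$. Then
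\[
\cS^i\cS^j\subset\cS^{i+j},\qquad \nabla\cS^j\subset\cS^{j-1},\qquad \delta\cS^j\subset\cS^{j+1}\subset\cS^j,\qquad \eps^2\cS^{-2}\subset\cS^1 .
\]
Let $\cX=\{f\in\cS^0:\nabla f\in\cS^0\}$ and $\cZ=\{f\in\cS^0:\partial_rf\in\cS^1\text{ in the annulus}\}$. Then $\cS^1\subset\cX$ and $\nabla\cZ\subset\cX$. If $f\in\cX$, then $f-\chi f|_{r=1}\in\cS^1$. Until they are extended in Sec.~II, functions are defined on $\Omega$.

We use the Hastings--McLeod solution of $h''+sh=h^3$~\cite{HM,Gallo}. It is positive and increasing. As $s\to+\infty$, $h/\sqrt s$ has a termwise differentiable asymptotic series in $s^{-3}$ with leading term one. As $s\to-\infty$, $h\sim\sqrt2\,\mathrm{Ai}(-s)$ and $h'/h\sim|s|^{1/2}$.

Set $\eta=\delta^{1/2}h(p/\delta)$. Then $\eta^2\in\cS^1$ and $\nabla\ln\eta\in\cS^{-1}$. Moreover $\eta^2\ge c_0\pp$ for $p\ge-\delta$, and $\eta$ is smaller than every power of $\eps$ for $p\le-\delta\ell$. Since $\eta^2-p=\delta h''/h\in\delta^3\cS^{-2}$,
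\begin{equation}
p-\eta^2+\frac{\eps^2\nabla^2\eta}{2\eta}
=\delta\frac{h''}{h}\Big(\frac{|\nabla p|^2}{V'(1)^2}-1\Big)+\frac{\eps^2\nabla^2p}{2\delta}\frac{h'}{h}
\in\delta^3\cS^{-1}\subset\delta\cS^1 .
\label{base}
\end{equation}

We also need a Hardy inequality. Let $Y>0$ be comparable to a nondecreasing function of $r$ for $r\le r_1$, and to a fixed constant outside that circle. By the Cauchy--Schwarz inequality, for $r<r'\le r_1$ and fixed $\theta$,
\begin{equation}
Y(r)^2|f(r)-f(r')|^2\le C(r'-r)\int_r^{r'}Y^2|\partial_rf|^2dr .
\label{H1}
\end{equation}
Let $\bar f$ be the mean of $f$ outside $r=r_1$. Take $r'=r_1$, use $\int dr/\pp\lesssim1$, and apply the Poincar\'e and trace inequalities outside $r=r_1$. This gives
\begin{equation}
\int Y^2\pp^{-1}|f-\bar f|^2\lesssim\int Y^2|\nabla f|^2
\label{H2}
\end{equation}
on $\Omega$, and likewise on $\{p>-3\delta\ell\}$.

\emph{Lemma 1.} Let $\mathcal Kq=2\eta^2q-\frac12\eps^2\eta^{-2}\nabla\cdot(\eta^2\nabla q)$.

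(a) For $f\in\cS^1$ there is $q\in\cS^0$ with $\mathcal Kq-f\in\delta\cS^1$.

(b) For $f\in\cS^0$ with $\int_\Omega\eta^2f=0$, there is $\varphi\in\cZ$ with $\nabla\cdot(\eta^2\nabla\varphi)=\eta^2f$ and $\partial_r\varphi=0$ at $r=r_\Omega$.

\noindent Both solutions are given by linear maps that do not involve $\tau$.

\emph{Proof.} (a) For the part $(1-\chi)f$, take $q=(1-\chi)f/2\eta^2$. For the part $\chi f$, use $s=p/\delta$ as radial coordinate and extend $g=\chi f/\delta$ by zero to large $s$. At fixed $\theta$ and $\tau$, take the bounded solution of
\[
2h^2q-q''-2(h'/h)q'=g\quad(s>-4\ell),\qquad q'(-4\ell)=0 .
\]
Here $|g|\lesssim1+|s|$. For large $C$, the left side applied to $C+\max(-s,0)^3$ is at least $c_0(1+|s|)$, and this function has a positive outward derivative at $s=-4\ell$. The maximum principle gives $|q|\lesssim1$, and the same bound for all $\theta$ and $\tau$ derivatives.

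For $s$ below any fixed value, the formula $q'=h^{-2}\int_{-4\ell}^sh^2(2h^2q-g)\,ds$ and the monotonicity of $h$ give $|q'|\lesssim1$. The equation then bounds higher derivatives. For large $s$, the function $y=hq$ obeys $-y''+(3h^2-s)y=hg$, with $3h^2-s\sim2s$. Differentiating $k$ times and comparing with $s^{1/2-k}$ gives $|y^{(k)}|\lesssim s^{1/2-k}$ by induction. Thus $q\in\cS^0$.

Multiply $q$ by a cutoff that is supported in the annulus and equals one on the support of $\chi$. As in Eq.~(\ref{base}), $\mathcal K$ differs from $\delta$ times the ordinary differential operator by terms that map $\cS^0$ to $\delta^3\cS^{-1}$. The cutoff error lies in the same class.

(b) By Eq.~(\ref{H2}), the Neumann problem has a solution with $\bar\varphi=0$ and $\int\eta^2(\varphi^2+|\nabla\varphi|^2)\lesssim1$. Elliptic regularity bounds all its derivatives at a fixed distance from $r=1$. For $r_\Omega<r<r_1$, the operators $\partial_\theta$ and $\partial_\tau$ commute with the equation. Because $\eta$ increases with $r$,
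\[
m_0(r)=\frac1{r\eta^2}\int_{r_\Omega}^rr'\eta^2dr'\lesssim\pp .
\]
The maximum principle with the barrier $\int_r^{r_1}m_0\,dr$ shows that every $\partial_\theta^j\partial_\tau^k\varphi$ is $\lesssim1$. Now integrate
\[
\partial_r(r\eta^2\partial_r\varphi)=r\eta^2(f-r^{-2}\partial_\theta^2\varphi)
\]
from $r_\Omega$. This gives $|\partial_r\partial_\theta^j\partial_\tau^k\varphi|\lesssim m_0\lesssim\pp$. The same equation, with $\partial_r\ln\eta\in\cS^{-1}$, bounds the higher $\pp\partial_r$ derivatives. $\square$

\section*{II. The laminar flow}

The flow may displace the edge by more than the thickness of the layer, so we straighten the edge first. Write the physical position as
\[
\mathbf x=\Phi(\mathbf y,\tau)=\mathbf y+R(\theta,\tau)\chi(r)\mathbf e_r .
\]
From now on $r$, $\theta$, $p$, $\eta$ and the function classes refer to $\mathbf y$, while the derivatives in Eq.~(\ref{defs}) are taken in $\mathbf x$ or at fixed $\mathbf x$. The velocity in the new coordinates is $\tilde\vv=(D\Phi)^{-1}(\vv-\partial_\tau\Phi)$. We seek
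\[
A=\eta(1+q),\qquad \phi=\varphi+(r-1)\chi\,b(\theta,\tau),\qquad \varphi\in\cZ .
\]
Near $r=1$, with $\rho=r+R$,
\[
\tilde v_r=\Big(1+\frac{R_\theta^2}{\rho^2}\Big)\partial_r\phi-U_r-R_\tau-\frac{R_\theta}{\rho}\Big(\frac{\partial_\theta\phi}{\rho}-U_\theta\Big).
\]
We define $b$ as the value of $\partial_r\phi$ that makes this expression vanish at $r=1$. This ensures
\begin{equation}
\vv,\ \tilde\vv,\ B\in\cX,\qquad \tilde v_r\in\cS^1 .
\label{vclass}
\end{equation}
Hence the material derivative $\partial_\tau|_{\mathbf x}+\vv\cdot\nabla_{\mathbf x}=\partial_\tau|_{\mathbf y}+\tilde\vv\cdot\nabla_{\mathbf y}$ preserves every $\cS^j$, and $\tilde\vv\cdot\nabla_{\mathbf y}\ln\eta\in\cS^0$.

With $\mathcal J=\det D\Phi$, the residuals of the Bernoulli equation, the continuity equation and the particle number are
\[
E_B=-\frac{LA}{A},\qquad
E_C=\frac{\partial_\tau(\mathcal JA^2)+\nabla_{\mathbf y}\cdot(\mathcal JA^2\tilde\vv)}{\eta^2},\qquad
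E_N=\Big[\int_\Omega\mathcal JA^2d^2y\Big]_{0}^{\tau}.
\]
Put $\vartheta=\max(M^2,\delta)$, which is bounded by a positive power of $\eps$. We claim that for every $k\ge1$ there are $R,q,\nu\in\vartheta\cS^0$ and $\varphi\in\cZ$ such that
\begin{equation}
E_B\in\vartheta^k\cX,\qquad E_N\in\vartheta^k\cS^0,\qquad E_C\in\vartheta^{k-1}\cS^0 .
\label{ind}
\end{equation}
For $k=1$, take all four unknowns to be zero and use Eq.~(\ref{base}). The step from $k$ to $k+1$ has two parts.

\emph{Correcting the velocity.} The integral $\int_\Omega\eta^2E_C$ equals $\partial_\tau E_N$ plus a flux through $r=r_\Omega$ that is smaller than every power of $\eps$. So the $\eta^2$-weighted mean of $E_C$ lies in $\vartheta^k\cS^0$. Apply Lemma 1(b) to this mean minus $E_C$, and add the solution, which lies in $\vartheta^{k-1}\cZ$, to $\varphi$.

The residual $E_C$ is affine in $\varphi$. Its linear part is $\eta^{-2}\nabla\cdot\eta^2\nabla$ plus $\vartheta$ times a map from $\cZ$ to $\cS^0$. Hence now $E_C\in\vartheta^k\cS^0$. The change in $E_B$ lies in $M^2\vartheta^{k-1}\cX\subset\vartheta^k\cX$, and $E_N$ is unchanged.

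\emph{Correcting the density.} Increments $\hat R,\hat q,\hat\nu\in\vartheta^k\cS^0$ change $E_B$ by
\begin{equation}
-V'\chi\hat R+\hat\nu-\mathcal K\hat q\pmod{\vartheta^{k+1}\cX}.
\label{linB}
\end{equation}
Indeed, with one exception, the omitted terms lie in $\vartheta^k\cX$ and carry a further factor $M^2$, $R$ or $q$. The exception is the part of $\eps^2\nabla_{\mathbf x}^2\eta/\eta$ that is linear in $\hat R$ at $R=0$. Near $r=1$ the coefficient of $\partial_r^2$ in $\nabla^2_{\mathbf x}$ is $1+R_\theta^2/\rho^2$, which has no linear part. This term therefore lies in $\vartheta^k\eps^2\cS^{-1}\subset\vartheta^{k+1}\cS^1$.

For $f\in\cX$, let $R_f=f|_{r=1}/V'(1)$. Then $f-V'\chi R_f\in\cS^1$, and we let $q_f$ be the corresponding solution in Lemma 1(a). Taking $(\hat R,\hat q)=(R_f,q_f)$ with $f=E_B+\hat\nu$ gives $E_B\in\vartheta^{k+1}\cX$ for any $\hat\nu(\tau)\in\vartheta^k\cS^0$. Modulo $\vartheta^{k+1}\cS^0$, the particle number changes by
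\[
\Lambda[f]=\int_\Omega\eta^2\big[\nabla\cdot(R_f\chi\mathbf e_r)+2q_f\big].
\]
For $f=1$, both $\eta^2-p$ and $2\eta^2q_1-1-R_1\chi\partial_rp$ are $\lesssim\delta^3\pp^{-2}+\delta$. Hence
\[
\Lambda[1]=\int_{p>0}\big[1+\nabla\cdot(pR_1\chi\mathbf e_r)\big]+o(1)=\text{area}\{p>0\}+o(1),
\]
which is bounded below. We choose
\[
\hat\nu(\tau)=-\frac{E_N(\tau)+\Lambda[E_B](\tau)-\Lambda[E_B](0)}{\Lambda[1]} .
\]
Then $E_N\in\vartheta^{k+1}\cS^0$. By Eq.~(\ref{vclass}), the increments change $E_C$ by an element of $\vartheta^k\cS^0$. This proves Eq.~(\ref{ind}) for $k+1$.

Apart from the reference values at $\tau=0$, every step is local in $\tau$. So all iterates are independent of $\tau$ for $\tau\ge1$ and for $\tau\le0$. For $\tau\le0$ they have $\phi=\nu=0$.

\emph{Extension to the hole.} Let $\zeta$ be a fixed smooth function of $p/\delta\ell$, equal to one for $p\ge-3\delta\ell$ and to zero for $p\le-\frac72\delta\ell$. Replace $A$ by $\zeta A$. For $r<1$, replace $\varphi$ by $\chi\varphi|_{r=1}+\zeta(\varphi-\varphi|_{r=1})$. Since $\zeta\in\cS^0$ and $\varphi-\varphi|_{r=1}\in\cS^2$, Eq.~(\ref{vclass}) now holds on the whole box.

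Call a quantity \emph{negligible} if it, and any prescribed number of its derivatives, can be made smaller than any prescribed power of $\eps$ by taking $k$ large. Increasing $k$ alters the constants in $\lesssim$, but none of the powers of $\eps$ below. The cutoff acts only where $\eta$ is negligible, so
\begin{equation}
LA\quad\text{and}\quad(\partial_\tau+T)A\quad\text{are negligible.}
\label{negl}
\end{equation}

Finally, $V\circ\Phi-V-\nu+M^2B$ lies in $\vartheta\cX$. By Eqs.~(\ref{base}) and (\ref{ind}), for large $k$ its value at $r=1$ lies in $\vartheta\delta\cS^0$. It therefore belongs to $\vartheta\cS^1$, and
\begin{equation}
W\in\zeta^2\eta^2-p+\vartheta\cS^1\subset\cS^1,\qquad |W|\le C\pp,\qquad W\ge\tfrac12\pp\ \text{ for }p\le-\delta .
\label{W}
\end{equation}

\section*{III. The comoving energy}

Let $\Psi=A/\|A\|$, let $P$ be the orthogonal projection onto $\Psi$, and put $\Pi=1-P$. Define
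\[
H_-=\eps^{-1}L+P,\qquad H_+=H_-+2\eps^{-1}\Pi A^2\Pi .
\]
For an operator $X(\tau)$, write $\cD X=\partial_\tau X+[T,X]$.

\emph{Lemma 2.} Fix $N$. For large $k$:

(a) $H_-\gtrsim\eps$, $\ H_-\le H_+\lesssim\eps^{-2}H_-$, and $L+A^2\gtrsim\delta$;

(b) $|\langle f,g\rangle|^2\lesssim\langle f,H_+f\rangle\langle g,H_-g\rangle$;

(c) $|\langle f,(\cD^jH_\pm)f\rangle|\lesssim\langle f,H_\pm f\rangle$ for $1\le j\le N+1$.

\emph{Proof.} Put $Y=A+\eps^4$, which is positive everywhere, and
\[
Q(f)=\eps^2\int Y^2|\nabla(f/Y)|^2+\eps^4\int\pp f^2/Y .
\]
For an operator $X=-\frac12\eps^2\partial_ig^{ij}\partial_j+W_X$ with symmetric $g^{ij}$, integration by parts gives
\begin{equation}
\langle f,Xf\rangle=\frac{\eps^2}2\int Y^2g^{ij}\partial_i(f/Y)\partial_j(f/Y)+\int\frac{XA+\eps^4W_X}{Y}f^2 .
\label{gs}
\end{equation}
Take $X=L$. For $p\ge-\delta$ we have $\eps^4/Y\le C\eps^3$, and for $p\le-\delta$ we have Eq.~(\ref{W}). Thus
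\begin{equation}
\langle f,Lf\rangle\ge\tfrac12Q(f)-C\eps^3\|f\|^2 .
\label{LQ}
\end{equation}

Let $c_f$ be the mean of $f/Y$ outside $r=r_1$, so that $|c_f|\le C\|f\|$. We claim that
\begin{align}
\eps^2\int\pp^{-1}|f-c_fA|^2&\lesssim Q(f)+\eps^3\|f\|^2,\label{a1}\\
\int\pp f^2&\lesssim Q(f)+\int A^2f^2.\label{a2}
\end{align}
Where $p\le-3\delta\ell$ we have $A\le\eps^4$, so the second term of $Q$ controls both integrands. Elsewhere $Y$ is comparable to $\eta+\eps^4$, and Eq.~(\ref{H2}) applied to $f/Y$ gives Eq.~(\ref{a1}). Equation~(\ref{a2}) is immediate on $p\ge-\delta$, where $A^2\ge c_0\pp$. In the remaining strip, apply Eq.~(\ref{H1}) to $f/Y$ and average $r'$ over the layer $-\delta<p<0$. This gives
\[
\int_{\rm strip}f^2\lesssim\int_{\rm layer}f^2+\delta^2\int Y^2|\nabla(f/Y)|^2 .
\]
In the strip $\pp\lesssim\delta$, and $\delta^3$ is proportional to $\eps^2$. So Eq.~(\ref{a2}) follows.

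Since $\|\Pi f\|\le\|f-c_fA\|$, Eqs.~(\ref{LQ}) and (\ref{a1}) give, after absorbing the $\eps^3$ terms,
\begin{equation}
Q(f)+\eps^2\|f\|^2+\eps\|Pf\|^2\lesssim\eps\langle f,H_-f\rangle .
\label{coerc}
\end{equation}
This proves $H_-\gtrsim\eps$, and hence $H_+\le H_-+C/\eps\lesssim\eps^{-2}H_-$. Equations~(\ref{LQ}) and (\ref{a2}) give $L+A^2\gtrsim\delta$. This proves (a).

For (b), write $\langle f,g\rangle=\langle Pf,Pg\rangle+\langle\Pi f,g-c_gA\rangle$. Equation~(\ref{coerc}) bounds the first term. The operator $H_+$ commutes with $\Pi$ up to a negligible error, so Eqs.~(\ref{a1})--(\ref{coerc}) give
\[
\int\pp(\Pi f)^2\lesssim\eps\langle f,H_+f\rangle,\qquad
\int\pp^{-1}|g-c_gA|^2\lesssim\eps^{-1}\langle g,H_-g\rangle .
\]
The Cauchy--Schwarz inequality proves (b).

For (c), note that $\cD X$ has the same form as $X$, with coefficients
\[
(\partial_\tau+\vv\cdot\nabla)g^{ij}-g^{il}\partial_lv^j-g^{lj}\partial_lv^i
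\qquad\text{and}\qquad
(\partial_\tau+\vv\cdot\nabla)W_X+\tfrac14\eps^2\partial_i(g^{ij}\partial_j\nabla\cdot\vv).
\]
By Eq.~(\ref{vclass}), the conditions $g^{ij}\in\cS^0$ and $W_X\in\cS^1$ are preserved. Also $(\cD X)A=(\partial_\tau+T)XA-X(\partial_\tau+T)A$, so every $(\cD^jL)A$ is negligible. Equations~(\ref{gs}) and (\ref{coerc}) now yield
\[
|\langle f,(\cD^jL)f\rangle|\lesssim Q(f)+\eps^3\|f\|^2\lesssim\eps\langle f,H_-f\rangle .
\]
By Eq.~(\ref{negl}), $\cD^jP$ is negligible in norm for $j\ge1$. Likewise $\cD A^2=-A^2\nabla\cdot\vv$ up to a negligible term, so $|\cD^jA^2|\lesssim A^2$ up to a negligible term. These bounds prove (c). $\square$

\section*{IV. Conservation of action}

Put $H=\mathrm{diag}(H_+,H_-)$ and $\|z\|_H^2=\langle z,Hz\rangle$.

\emph{Lemma 3.} Solutions of $(\partial_t+MT)z=JHz$ satisfy $\|z(t)\|\lesssim\eps^{-1}\|z(t')\|$ for $0\le t'\le t\le\eps^{-K}$.

\emph{Proof.} Choose $N$ with $\gamma(N+1)>K$. By density we may take $z$ smooth. The operator $T$ is antisymmetric, so the propagator $\mathcal U$ of $\partial_t+MT$ is orthogonal. It commutes with $J$ and preserves Sobolev spaces.

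Replace $z$ by $\mathcal U^{-1}z$ and $H$ by $\mathcal U^{-1}H\mathcal U$. Then $\dot z=JHz$, and $\partial_t^jH$ is the conjugate of $M^j\cD^jH$. View $J$ and $\partial_t^jH$ as maps from the space with norm $\|\cdot\|_H$ to its dual. Lemma 2(b) and (c) state that their norms are $\lesssim1$ and $\lesssim M^j$ respectively.

For real $\lambda$, let $G_0=(H+\lambda J)^{-1}$. Because $J$ is antisymmetric, $G_0$ maps the dual space back with norm at most one. With $y=Jz$,
\begin{equation}
\|G_0y\|_H^2=\|G_0^{\mathsf T}y\|_H^2=\langle y,G_0y\rangle
=\langle y,(H+\lambda^2J^{\mathsf T}H^{-1}J)^{-1}y\rangle .
\label{sym}
\end{equation}
This quantity decreases to zero as $|\lambda|\to\infty$, and its integral is $2\pi I$.

We first compare $I$ with the $L^2$ norm. By Lemma 2(a), $H_-\le H_+\le\beta H_-$ with $\beta\lesssim\eps^{-2}$. The two blocks of $H+\lambda^2J^{\mathsf T}H^{-1}J$ are $H_\pm+\lambda^2H_\mp^{-1}$. Both lie between $H_-+\lambda^2\beta^{-1}H_-^{-1}$ and $\beta H_-+\lambda^2H_-^{-1}$. Inverting and integrating over $\lambda$ gives
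\begin{equation}
\tfrac12\beta^{-1/2}\|z\|^2\le I\le\tfrac12\beta^{1/2}\|z\|^2 .
\label{equiv}
\end{equation}

Now define $G_{j+1}=-G_0J\dot G_j$ and $G=\sum_{j=0}^NG_j$, so that
\begin{equation}
(H+\lambda J)G+J\dot G=1+J\dot G_N .
\label{left}
\end{equation}
Each $G_j$ with $j\ge1$, and each $\dot G_j$, is a finite sum of products $G_0X_1G_0\cdots X_iG_0$ with $i\geq1$. Every factor $X$ is $J$ or a time derivative of $H$. The total number of time derivatives is $j$ in $G_j$ and $j+1$ in $\dot G_j$. Using Eq.~(\ref{sym}) for the two outer factors,
\begin{equation}
|\langle y,G_jy\rangle|\lesssim M^j\langle y,G_0y\rangle,\qquad
|\langle y,\dot G_Ny\rangle|\lesssim M^{N+1}\langle y,G_0y\rangle .
\label{Gbounds}
\end{equation}

The recursion says that $\sum_jG_j$ is a right inverse of $H+\lambda J$ for the associative product
\[
X\#X'=\sum_{i\ge0}\frac1{i!}\,\partial_\lambda^iX\,\partial_t^iX'
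\]
on formal series ordered by the number of time derivatives. Since $H+\lambda J$ is invertible, a left inverse can also be constructed order by order. By associativity the two inverses agree. The terms of order at most $N$ in the left-inverse identity give
\begin{equation}
G(H+\lambda J)=1-\partial_\lambda\Xi,\qquad
\Xi=\sum_{j=1}^N\sum_{i=1}^j\frac1{i!}\,\partial_\lambda^{i-1}G_{j-i}\,\partial_t^iH .
\label{right}
\end{equation}
Using $\dot y=HJy$, Eq.~(\ref{left}), $J^2=-1$ and $\langle y,Jy\rangle=0$, we obtain
\begin{align*}
\frac d{dt}\langle y,Gy\rangle
&=\langle Jy,(HG+J\dot G)y\rangle+\langle y,GHJy\rangle\\
&=\langle y,\dot G_Ny\rangle+\langle y,G(H+\lambda J)Jy\rangle
=\langle y,\dot G_Ny\rangle-\partial_\lambda\langle y,\Xi Jy\rangle .
\end{align*}
Every term of $\Xi$ begins with $G_0$. Hence $|\langle y,\Xi Jy\rangle|\lesssim\|G_0^{\mathsf T}y\|_H\|z\|_H$, which is bounded in $\lambda$ and tends to zero as $|\lambda|\to\infty$. The last term therefore drops out on integration over $\lambda$.

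By Eq.~(\ref{Gbounds}), the corrected action $\tilde I=(2\pi)^{-1}\int\langle y,Gy\rangle\,d\lambda$ satisfies
\[
|\tilde I-I|\lesssim MI,\qquad |d\tilde I/dt|\lesssim M^{N+1}I .
\]
Our choice of $N$ makes $I(t)/I(t')=1+o(1)$ on the stated interval. Equation~(\ref{equiv}) completes the proof. $\square$

\section*{V. Proof of the Theorem}

\emph{Linear evolution.} For a solution of Eq.~(\ref{lin}), put $\alpha_i=\langle\Psi,w_i\rangle$ and $z_i=\Pi w_i$. By Eq.~(\ref{negl}), up to negligible multiples of $\|w\|$,
\[
\dot\alpha_1=0,\qquad
(\partial_t+MT)z=JHz-\frac2\eps\,(0,\ \alpha_1\Pi A^2\Psi),\qquad
\dot\alpha_2=-\frac2\eps\langle A^2\Psi,w_1\rangle .
\]
Solve these equations in order, using Lemma 3 and Duhamel's formula, and absorb the negligible terms. The result is
\begin{equation}
\|w(t)\|\le\eps^{-2K-4}\|w(t')\|,\qquad 0\le t'\le t\le\eps^{-K}.
\label{prop}
\end{equation}

\emph{Initial state.} At $t=0$ we have $\psi_0=A$ and $L=-\frac12\eps^2\nabla^2+V-1+A^2$. Let $L_g$ be the same operator with $\psi_g$ in place of $A$. It annihilates the positive function $\psi_g$, so $L_g\ge0$. Subtracting the two equations gives
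\[
\tfrac12\big[L+L_g+(A+\psi_g)^2\big](A-\psi_g)=LA .
\]
By Lemma 2(a), the operator on the left is $\gtrsim\delta$. So $A-\psi_g$ is negligible in $L^2$. The maximum principle gives $\psi_g\le C$, and elliptic regularity then makes $A-\psi_g$ negligible in $H^2$.

\emph{Nonlinear evolution.} The GPE has a global $H^2$ solution~\cite{BG}. Write Eq.~(\ref{lin}) as $\dot w=\mathcal L(t)w$. The exact equation is
\[
\dot w=\mathcal Lw+\mathcal N(w)+\varrho,\qquad
\mathcal N(w)=-\frac i\eps\big[2Aww_1+|w|^2(A+w)\big],
\]
where $\varrho=-M(\partial_\tau+T)A-iLA/\eps$ is negligible. Set
\[
X(t)=\sup_{t'\le t}\|w(t')\|_{H^2},\qquad d=X(0)+\sup_t(\|\varrho\|+\|\dot\varrho\|).
\]
In this paragraph the exponents $C$ depend only on $K$. While $X\le1$, the embedding $H^2\subset L^\infty$ gives
\[
\|\mathcal N\|+\|\partial_t\mathcal N\|\le\eps^{-C}(X^2+d).
\]
Duhamel's formula and Eq.~(\ref{prop}) then yield
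\begin{equation}
\|w\|\le\eps^{-C}(d+X^2).
\label{L2}
\end{equation}

The derivative $\dot w$ obeys the same linear equation, with source $\dot{\mathcal L}w+\partial_t\mathcal N+\dot\varrho$. The Laplacian in $\mathcal L$ does not depend on time, so $\dot{\mathcal L}$ has order one. Therefore
\[
\|\dot w\|\le\eps^{-C}\big(d+X^2+\sup\|w\|_{H^1}\big).
\]
Solving the equation of motion for $\nabla^2w$ gives the same bound for $X$. Now use $\|w\|_{H^1}\le C\|w\|^{1/2}X^{1/2}$, Young's inequality and Eq.~(\ref{L2}). We find
\[
X\le\eps^{-C_*}(d+X^2),
\]
with $C_*$ depending only on $K$.

Choose $n$ and the number of iterations so that $d\le\eps^{2C_*+K+4}$. By continuity, $X\le2\eps^{-C_*}d\le2\eps^{K+4}$ for all $t\le\eps^{-K}$. Multiplication by $e^{i\Theta/\eps}$ costs at most a factor $\eps^{-3}$ in $H^2$. This proves (i).

\emph{Vortices and forces.} On and outside the curve $|\mathbf x|=1+R$ we have $A\ge c_0\eps^{1/3}>|w|$. Thus $e^{-i\Theta/\eps}\psi$ has positive real part there. Since $\Theta$ is single valued, (ii) follows.

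For $t\ge1/M$, the function
\[
\big[-\tfrac12\eps^2\nabla^2+i\eps M\partial_x+V-1-\nu+|\psi_0|^2\big]\psi_0
\]
is negligible. Take its real inner product with $\nabla\psi_0$. All terms with constant coefficients, and the cubic term, integrate to zero, leaving $-\frac12\int A^2\nabla V$. So the force exerted by $\psi_0$ is negligible, and (iii) follows from (i). $\square$

\section*{VI. Proof of the Proposition}

Let $\tau\ge1$. We first show that the fluid slips along the edge, in the sense that $\max_\theta|v_\theta|\ge c_0$ at $r=1$.

We have $\vv-\vv^{(0)}\in\vartheta\cX$, where $\vv^{(0)}$ is the velocity after the first velocity correction in Sec.~II. This field does not depend on $M$. It solves $\nabla\cdot(\eta^2\vv^{(0)})=0$ with no flux through $r=r_\Omega$. It therefore minimizes $\int_\Omega\eta^2|\nabla\phi-\mathbf e_x|^2$, and this integral is bounded by $C$.

In the annulus write $\vv^{(0)}=\nabla\sum_jg_j(r)e^{ij\theta}$. Then
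\[
(r\eta^2g_j')'=j^2\eta^2g_j/r,\qquad g_j'(r_\Omega)=0 .
\]
So $g_0$ is constant, and each other $g_j$ is a multiple of a positive increasing solution. Since $\eta$ also increases, that solution has logarithmic derivative at most $Cj^2$. Hence $|g_j(r)|\le e^{Cj^2}|g_j(1)|$ for $1\le r\le r_1$.

Suppose the slip of $\vv^{(0)}$ tended to zero along a sequence $\eps\to0$. By interior estimates, a subsequence would converge locally in $\{p>0\}$ to a curl-free field $\vv^*$ with $\nabla\cdot(p\vv^*)=0$. The bound on $g_j$ shows that $\vv^*$ vanishes for $1<r<r_1$. By unique continuation it vanishes on the connected set $\{p>0\}$. But its circulation along a line that winds once around the box in the $x$ direction is minus the length of the box. This contradiction proves the claim.

Since $\vv\in\cX$, the quantity $\vv\cdot\nabla\theta$ keeps one sign, with modulus at least $c_0$, on a piece of the layer $0<p<\delta$ of angular width $\gtrsim1$. The quadratic part of the energy about $\psi_0$, in the obstacle frame, is
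\[
\mathcal E_2(w)=\langle w_1,(L+2A^2)w_1\rangle+\langle w_2,Lw_2\rangle+2\eps M\langle w_1,Tw_2\rangle .
\]
Take $w=f_1(p/\delta)f_2(\theta)e^{\pm i\theta/\delta}$, with real bump functions $f_1$ and $f_2$ supported in that piece.

By Eq.~(\ref{W}), the first two terms of $\mathcal E_2$ are at most $C(\eps^2\delta^{-2}+\delta)\|w\|^2\le C\delta\|w\|^2$. The last term equals $\pm(\eps M/\delta)\int|w|^2\,\vv\cdot\nabla\theta$. With the appropriate sign,
\[
\mathcal E_2(w)\le\big(C\delta-c_0\eps M/\delta\big)\|w\|^2 .
\]
Since $\delta^2/\eps$ is proportional to $\eps^{1/3}$, there is a constant $C_L$ such that $\mathcal E_2(w)\le-\delta\|w\|^2$ whenever $M\ge C_L\eps^{1/3}$. This margin is far larger than the negligible residual of $\psi_0$. $\square$

\end{document}
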